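\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of the asymptotic stability of the sine-Gordon kink]{A short proof of the asymptotic stability\\ of the sine-Gordon kink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and L\"uhrmann on the full asymptotic stability of moving sine-Gordon kinks, including the decay rate of the modulation parameters and the explicit asymptotics of the radiation. As in work of Koch and Yu, a B\"acklund transformation relates the perturbed kink to a small solution. We place the center of the kink where the field equals $\pi$. Its velocity is then governed by the Lorentz boost of the small solution, so that no modulation equations are needed. Modified scattering for the small solution follows from one energy estimate and an average over neighboring rays. The proof uses neither Fourier analysis nor spectral theory.
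\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The sine-Gordon model}

We consider real-valued solutions of
\begin{equation}\label{eq:sG}
 \partial_t^2\phi-\partial_x^2\phi+\sin\phi=0,\qquad (t,x)\in[0,\infty)\times\R,
\end{equation}
and write $\bm\phi=(\phi,\partial_t\phi)$. The stationary solution $K(x)=4\arctan(e^x)$, called the kink, joins the vacua $0$ and $2\pi$. For a velocity $\ell\in(-1,1)$ and a center $q\in\R$ we put
\[
 \bm K_{\ell,q}(x):=\Bigl(K\bigl(\gamma(x-q)\bigr),\,-\gamma\ell K'\bigl(\gamma(x-q)\bigr)\Bigr),\qquad \gamma:=(1-\ell^2)^{-\frac12}.
\]
Then $\bm K_{\ell,q+\ell t}$ is an exact solution, a moving kink. A decoration on $\ell$ carries over to $\gamma$, as in $\gamma_0$ and $\gamma_\infty$.

\subsection{Motivation}

Chen and L\"uhrmann \cite{CL} showed that a small localized perturbation of a moving kink disperses at the rate $t^{-1/2}$, and they found its asymptotics in closed form. Their proof is designed to extend to non-integrable models. It requires a distorted Fourier theory for a non-selfadjoint matrix operator, a space-time resonances analysis, and two quadratic null structures. Our aim is to reach the same conclusions by elementary means. In exchange we use the B\"acklund transformation, so our argument is specific to \eqref{eq:sG}.

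\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\delta:=10^{-3}$. To every $\ell_0\in(-1,1)$ there correspond $\eps_0>0$ and $C\ge1$ with the following property. Let $x_0\in\R$, and let $\bm u_0$ satisfy
\[
 \eps:=\|\jap{x}\bm u_0\|_{H^3\times H^2}\le\eps_0.
\]
Then the solution of \eqref{eq:sG} with $\bm\phi(0,x)=\bm K_{\ell_0,x_0}(x)+\bm u_0(x-x_0)$ is global, and there are $\ell_\infty\in(-1,1)$ and $q\in C^1([0,\infty))$ with $|\ell_\infty-\ell_0|+|q(0)-x_0|\le C\eps$ for which the following hold.
\begin{enumerate}
\item Decomposition. The radiation $\bm u=(u_1,u_2)$ is given by
\[
 \bm\phi(t,x)=\bm K_{\ell_\infty,q(t)}(x)+\bm u\bigl(t,x-q(t)\bigr).
\]
\item Decay. For $t\ge0$,
\[
 \|u_1(t)\|_{L^\infty}+\|u_2(t)\|_{L^\infty}+\|\partial_xu_1(t)\|_{L^\infty}\le C\eps\jap{t}^{-\frac12}.
\]
\item Motion of the center. For $t\ge0$ we have $|\dot q(t)-\ell_\infty|\le C\eps\jap{t}^{-1+\delta}$.
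\item Modified scattering. There is $g_\infty\in L^\infty(\R)$ such that
\[
 \bigl\|\bm u(t,\cdot-q(t))-\bm u_\infty(t,\cdot)\bigr\|_{L^\infty}\le C\eps t^{-\frac12-2\delta},\qquad t\ge1.
\]
To define $\bm u_\infty$, let $\theta(t):=q(t)-q(0)-\ell_\infty t$ and $x_*:=x-q(0)-\theta(t)$. For $|x_*|\ge t$ set $\bm u_\infty:=0$. For $|x_*|<t$ set $\rho_*:=\sqrt{t^2-x_*^2}$, $\xi_*:=-x_*/\rho_*$, and
\begin{equation}\label{eq:uinfty}
 \bm u_\infty(t,x):=t^{-\frac12}\Im\Bigl(e^{i\frac\pi4}e^{i\rho_*}e^{-i\Gamma_\infty(\xi_*)\log t}e^{i\xi_*\theta(t)}g_\infty(\xi_*)\,\bm m(t,x,\xi_*)\Bigr).
\end{equation}
Here $\Gamma_\infty(\xi):=\frac1{16}\jap{\xi}^{-3}|g_\infty(\xi)|^2$. With $k:=\gamma_\infty(\xi+\ell_\infty\jap{\xi})$, the components of $\bm m$ are
\[
 m_1(t,x,\xi):=\frac1{\jap{\xi}}\,\frac{k+i\tanh\bigl(\gamma_\infty(x-q(t))\bigr)}{|k|-i},\qquad
 m_2:=i\jap{\xi}m_1-\ell_\infty\partial_xm_1,
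\]
where $\partial_x$ is taken at fixed $\xi$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{CL}, with one sign corrected. That theorem allows a path $\ell(t)$ with $|\ell(t)-\ell_\infty|\le C\eps\jap{t}^{-1+\delta}$. Here the path is constant.

\begin{remark}
In the November 2024 version of \cite{CL}, the phase correction is printed as $e^{+i\Gamma_\infty\log t}$. The computations in that paper also give the minus sign. In its last section the resonant part of the cubic term is found to be $\frac{3i}{8t}|g|^2g$, and it enters the profile equation with the coefficient $-\frac16$. The minus sign is lost when the two are combined. The sign in \eqref{eq:uinfty} is derived in \eqref{eq:At2} below. It agrees with \cite[Theorem 1.1]{LuS} and \cite[Theorem 1(b)]{KY}, and with the fact that a pendulum slows down as its amplitude grows.
\end{remark}

\subsection{References}

Orbital stability of kinks goes back to \cite{HPW}. Full asymptotic stability of the sine-Gordon kink was obtained by inverse scattering in \cite{CLL}, and by perturbative methods in \cite{LuS} for odd data and in \cite{CL} in general. B\"acklund transformations were applied to stability questions for \eqref{eq:sG} in \cite{HW,MP,AMP,KY}. Modified scattering for small solutions of cubic Klein-Gordon equations on the line was established in \cite{Del,LS,HN}.

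\medskip
\noindent{\it Closely related articles.}
The closest work is that of Koch and Yu \cite{KY}, from which we take the reduction to a small solution. Lemma~\ref{lem:backlund} follows the implicit function approach of \cite{MP,AMP,KY}. The linearized relations \eqref{eq:psi1}--\eqref{eq:psi2} and their inversion occur in \cite{KY}; see also \cite{LuS}.

Koch and Yu need less regularity than we do. They analyze the small solution by testing with wave packets, fix the center by an orthogonality condition, and express the radiation through integrals. Their theorems give $|\dot q-\ell_\infty|\lesssim\eps\jap{t}^{-1/2}$, and they bound $\theta$ under a stronger weight. They do not state (3) or the closed formula \eqref{eq:uinfty}. Our proof departs from theirs in the choice of the center, in the recovery of the radiation, and in the treatment of the small solution.

That treatment combines familiar ideas. The boost vector field is from \cite{Kl}, and the ordinary differential equation along rays is from \cite{Del,LS}. Our average over rays is a crude substitute for the wave packets of \cite{IT1} and the frequency cutoffs of \cite{St}. The separation of an elliptic from a hyperbolic region is in the spirit of \cite{IT2}. No result from these papers is used in the proofs.

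\subsection{Organization of the paper}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} fixes notation. The B\"acklund transformation is set up in Section~\ref{sec:setup}. In Section~\ref{sec:main} we state the main proposition on small solutions and deduce Theorem~\ref{thm:main} from it. The proposition is proved in Sections~\ref{sec:energy} and~\ref{sec:pointwise}.

\section{Overview of the Proof}\label{sec:overview}

The B\"acklund transformation provides the final velocity $\ell=\ell_\infty$ and a small solution $w$ of \eqref{eq:sG}, linked to $\phi$ by two first-order equations. Three observations then complete the proof.

\smallskip
\noindent{\it The center.}
Define $q(t)$ by $\phi(t,q(t))=\pi$. The B\"acklund equations give
\[
 \dot q-\ell=-\frac{w_x+\ell w_t}{\phi_x}\qquad\text{at }x=q(t).
\]
On the line $x=\ell t$ the numerator equals $t^{-1}Zw$, where $Z=t\partial_x+x\partial_t$. A slowly growing bound on $Zw$ therefore yields (3).

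\smallskip
\noindent{\it The radiation.}
At each time, $u_1$ solves a first-order equation in $x$ with source linear in $w$, up to quadratic errors. The solution operator has an exponentially decaying kernel. On intervals of length $t^\delta$ the function $w$ is close to a single plane wave, and for a plane wave the equation can be solved explicitly. This produces the vector $\bm m$.

\smallskip
\noindent{\it The small solution.}
Along rays $x=vt$, the complex amplitude of $w$ obeys the usual cubic ordinary differential equation with an error that is an exact $v$-derivative. Averaging in $v$ makes this error integrable. Near and outside the light cone, an identity in $x$ alone gives decay faster than $t^{-1/2}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We write $\jap{x}=(1+x^2)^{1/2}$, $\Box=\partial_t^2-\partial_x^2$, and $\|f\|_{H^{j,1}}=\|\jap{x}f\|_{H^j}$. The symbol $\partial^{\le j}f$ stands for all space-time derivatives of $f$ of order at most $j$. Implicit constants may depend on $\ell_0$; in Sections~\ref{sec:energy} and~\ref{sec:pointwise} they are absolute. The boost $Z=t\partial_x+x\partial_t$ satisfies
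\[
 [\Box,Z]=0,\qquad[\partial_t,Z]=\partial_x,\qquad[\partial_x,Z]=\partial_t.
\]
We write $Zf_t$ for $Z(f_t)$. Inside the cone $|x|<t$ we use
\[
 v:=\frac xt,\qquad \rho:=\sqrt{t^2-x^2},\qquad \lambda:=\frac t\rho=(1-v^2)^{-\frac12},\qquad \xi:=\partial_x\rho=-v\lambda.
\]
Thus $\lambda=\jap{\xi}$.

\subsection{Elementary facts}

The kink satisfies
\begin{equation}\label{eq:K}
 K'(x)=2\sin\tfrac{K(x)}2=2\sech x,\qquad \cos\tfrac{K(x)}2=-\tanh x.
\end{equation}
If $y$ lies between $0$ and $x$, then
\begin{equation}\label{eq:cosh}
 \cosh y\le 2e^{-|x-y|}\cosh x.
\end{equation}
On any half-line $I$ we have
\begin{equation}\label{eq:GN}
 \|f\|_{L^\infty(I)}^2\le2\|f\|_{L^2(I)}\|f'\|_{L^2(I)},\qquad
 \|f'\|_{L^2(I)}^2\lesssim\|f\|_{L^2(I)}\|f''\|_{L^2(I)}.
\end{equation}
The second inequality follows by integrating by parts and applying the first to the boundary term.

Let $\phi_0$ be zero or a moving kink. Data that differ from those of $\phi_0$ by an element of $H^{3,1}\times H^{2,1}$ launch a unique global solution, and
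\[
 \phi-\phi_0\in C^j\bigl([0,\infty);H^{3-j,1}\bigr),\qquad 0\le j\le3.
\]
This is standard. The contraction principle gives local existence. Since the sine and its derivatives are bounded, energy estimates control the norm in $H^{j+1,1}\times H^{j,1}$ successively for $j=0,1,2$. In particular $\phi\in C^2$. This regularity justifies all computations below.

\section{Setting up the Analysis}\label{sec:setup}

\begin{lemma}\label{lem:backlund}
Let $\phi$ solve \eqref{eq:sG} with $\bm\phi(0)=\bm K_{\ell_0,0}+\bm u_0$, where $\|\bm u_0\|_{H^{3,1}\times H^{2,1}}\le\eps$ and $\eps$ is small. Then there are $\ell\in(-1,1)$ and a global solution $w$ of \eqref{eq:sG} such that
\[
 |\ell-\ell_0|+\|(w,w_t)(0)\|_{H^{3,1}\times H^{2,1}}\lesssim\eps
\]
and, on $[0,\infty)\times\R$,
\begin{align}
 \phi_t&=w_x+2\gamma\cos\tfrac\phi2\sin\tfrac w2-2\gamma\ell\sin\tfrac\phi2\cos\tfrac w2,\label{eq:B1}\\
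 \phi_x&=w_t+2\gamma\sin\tfrac\phi2\cos\tfrac w2-2\gamma\ell\cos\tfrac\phi2\sin\tfrac w2.\label{eq:B2}
\end{align}
\end{lemma}

\begin{proof}
{\bf Step 1.} (Initial time)
At $t=0$, regard \eqref{eq:B1} as an equation $\mathcal F(w,\ell;\bm u_0)=0$, where $\mathcal F$ is the right side minus the left side. The space $H^{3,1}$ is an algebra, contains $\sech(\gamma_0x)$, and is preserved by multiplication by $\tanh(\gamma_0x)$. By \eqref{eq:K} and the addition formulas, $\mathcal F$ is therefore a smooth map
\[
 H^{3,1}\times(-1,1)\times(H^{3,1}\times H^{2,1})\to H^{2,1}.
\]
It vanishes at $(0,\ell_0;0)$. Since $\partial_\ell(\gamma\ell)=\gamma^3$, its derivative in $(w,\ell)$ at that point is
\[
 (f,\nu)\mapsto f'-\gamma_0\tanh(\gamma_0x)f-2\gamma_0^3\nu\sech(\gamma_0x).
\]

We claim that this is an isomorphism $H^{3,1}\times\R\to H^{2,1}$. It takes the value $h$ exactly when
\[
 \bigl(\sech(\gamma_0x)f\bigr)'=\sech(\gamma_0x)\tilde h,\qquad \tilde h:=h+2\gamma_0^3\nu\sech(\gamma_0x).
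\]
A bounded solution requires $\int\sech(\gamma_0x)\tilde h\ud x=0$, which determines $\nu$. It is then given by
\[
 f(x)=-\int_x^{\pm\infty}\frac{\cosh(\gamma_0x)}{\cosh(\gamma_0y)}\,\tilde h(y)\ud y,\qquad\pm x\ge0,
\]
and the two expressions agree at $x=0$. By \eqref{eq:cosh} and Young's inequality, $\|f\|_{H^{0,1}}\lesssim\|h\|_{H^{0,1}}$. The differential equation then gives $\|f\|_{H^{3,1}}\lesssim\|h\|_{H^{2,1}}$, which proves the claim.

The implicit function theorem now yields $w(0)$ and $\ell$ as smooth functions of $\bm u_0$. We define $w_t(0)\in H^{2,1}$ by \eqref{eq:B2}. It also depends smoothly on $\bm u_0$ and vanishes for $\bm u_0=0$. The asserted bound follows.

{\bf Step 2.} (Propagation)
Let $w$ solve \eqref{eq:sG} with these data. Put $\partial_\pm:=\partial_t\pm\partial_x$ and $a:=\gamma(1-\ell)$, so that $a^{-1}=\gamma(1+\ell)$. Define
\[
 \mathcal B_+:=\partial_+(\phi-w)-2a\sin\tfrac{\phi+w}2,\qquad
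 \mathcal B_-:=\partial_-(\phi+w)+2a^{-1}\sin\tfrac{\phi-w}2.
\]
Equations \eqref{eq:B1} and \eqref{eq:B2} say that $\mathcal B_++\mathcal B_-=0$ and $\mathcal B_+-\mathcal B_-=0$. Since $\phi$ and $w$ both solve \eqref{eq:sG},
\[
 \partial_-\mathcal B_+=-a\cos\tfrac{\phi+w}2\,\mathcal B_-,\qquad
 \partial_+\mathcal B_-=a^{-1}\cos\tfrac{\phi-w}2\,\mathcal B_+.
\]
Both $\mathcal B_\pm$ vanish at $t=0$. Integrating along characteristics and applying Gronwall's inequality to their $L^\infty$ norms, we see that they vanish for all $t$.
\end{proof}

Adding $\ell$ times \eqref{eq:B2} to \eqref{eq:B1} gives
\begin{equation}\label{eq:B3}
 \phi_t+\ell\phi_x=w_x+\ell w_t+2\gamma^{-1}\cos\tfrac\phi2\sin\tfrac w2.
\end{equation}

\section{The Main Proposition and Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The main proposition}

Small solutions decay at the free rate and are locally close to plane waves.

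\begin{proposition}\label{prop:small}
Let $w$ solve \eqref{eq:sG} with $\|(w,w_t)(0)\|_{H^{3,1}\times H^{2,1}}\le\eps$, where $\eps$ is small. Then for $t\ge0$,
\begin{equation}\label{eq:wdecay}
 \|\partial^{\le1}w(t)\|_{L^\infty}\lesssim\eps\jap{t}^{-\frac12},\qquad\|Zw(t)\|_{L^\infty}\lesssim\eps\jap{t}^{\delta}.
\end{equation}
Moreover, there is a measurable function $A_\infty\colon(-1,1)\to\mathbb C$ with $|A_\infty|\lesssim\eps$ that has the following property. For $|x|<t$ put
\[
 W_\infty(t,x):=t^{-\frac12}e^{i\rho}\exp\Bigl(-\frac{i|A_\infty(v)|^2}{16\lambda^3}\log t\Bigr)A_\infty(v),
\]
and for $|x|\ge t$ put $W_\infty:=0$, $\xi:=0$, $\lambda:=1$. Then for $t\ge1$, $x\in\R$, and $|d|\le2t^\delta$,
\begin{equation}\label{eq:plane}
 (w,w_t,w_x)(t,x+d)=\Im\Bigl((1,i\lambda,i\xi)\,\lambda^{-1}e^{i\xi d}\,W_\infty(t,x)\Bigr)+O\bigl(\eps t^{-\frac12-2\delta}\bigr),
\end{equation}
where $\xi$ and $\lambda$ are evaluated at $(t,x)$.
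\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Global existence was recalled in Section~\ref{sec:prelim}. For every $t$, the function $\phi(t,\cdot)$ tends to $0$ at $-\infty$ and to $2\pi$ at $+\infty$. Choose $q_0$ with $\phi(0,q_0)=\pi$. Then $|K(\gamma_0(q_0-x_0))-\pi|\lesssim\eps$, so $|q_0-x_0|\lesssim\eps$. Replacing $x_0$ by $q_0$ increases the size of the perturbation by at most a constant factor. After a translation we may thus assume
\[
 x_0=0,\qquad\phi(0,0)=\pi.
\]
Take $\ell$ and $w$ from Lemma~\ref{lem:backlund}, set $\ell_\infty:=\ell$, and apply Proposition~\ref{prop:small} to $w$.

\smallskip
{\bf Step 1.} (The center)
Wherever $\phi=\pi$, equations \eqref{eq:B2} and \eqref{eq:wdecay} give $\phi_x=w_t+2\gamma\cos\frac w2\ge1$. Hence $\phi(t,\cdot)$ takes the value $\pi$ at exactly one point $q(t)$. We have $q(0)=0$, and $q\in C^1$ by the implicit function theorem. This defines the decomposition (1).

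Recall that $\theta=q-\ell t$. Differentiating $\phi(t,q(t))=\pi$ and using \eqref{eq:B3}, we find
\[
 |\dot\theta|=\frac{|\phi_t+\ell\phi_x|}{\phi_x}\le|w_x+\ell w_t|\qquad\text{at }x=q(t).
\]
By \eqref{eq:wdecay}, $|\dot\theta|\lesssim\eps\jap{t}^{-1/2}$, and so $|\theta|\lesssim\eps\jap{t}^{1/2}$. At $x=q(t)$ we also have
\[
 t(w_x+\ell w_t)=Zw-\theta w_t=O\bigl(\eps\jap{t}^\delta\bigr).
\]
This proves (3). For small $\eps$ it follows that $|\theta(t)|\le t^\delta$ when $t\ge1$.

\smallskip
{\bf Step 2.} (Decay of the radiation)
Fix $t$. Write $q=q(t)$, $z=\gamma(x-q)$, and $\psi_j(x)=u_j(t,x-q)$. Thus $\psi_1=\phi-K(z)$ and $\psi_2=\phi_t+\gamma\ell K'(z)$, and $\psi_1(q)=0$. By \eqref{eq:K} and Taylor's formula, \eqref{eq:B2} and \eqref{eq:B3} become
\begin{align}
 \psi_1'+\gamma\tanh(z)\psi_1&=w_t+\gamma\ell\tanh(z)w+O(\psi_1^2+w^2),\label{eq:psi1}\\
 \psi_2+\ell\psi_1'&=w_x+\ell w_t-\gamma^{-1}\tanh(z)w+O(\psi_1^2+w^2).\label{eq:psi2}
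\end{align}
Suppose that $p'+\gamma\tanh(z)p=f$, that is, $(p\cosh z)'=f\cosh z$. If $y_0$ lies between $q$ and $x$, then \eqref{eq:cosh} gives
\begin{equation}\label{eq:ode}
 |p(x)|\le2e^{-|x-y_0|}|p(y_0)|+2\sup|f|,
\end{equation}
with the supremum taken between $y_0$ and $x$.

Apply this to \eqref{eq:psi1} with $y_0=q$. The continuous function $S(L):=\sup_{|x-q|\le L}|\psi_1(x)|$ satisfies $S(0)=0$ and $S\lesssim\eps\jap{t}^{-1/2}+S^2$. Hence $S(L)\lesssim\eps\jap{t}^{-1/2}$ for all $L$. Equations \eqref{eq:psi1} and \eqref{eq:psi2} give the same bound for $\psi_1'$ and $\psi_2$. This proves (2), and shows that the quadratic errors are $O(\eps^2\jap{t}^{-1})$.

\smallskip
{\bf Step 3.} (Asymptotics of the radiation)
Fix $t\ge1$ and $x$, and let $x_*=x-\theta(t)$. In this step $v,\xi,\lambda$ are the constants belonging to the point $(t,x_*)$. The running spatial variable is $y$, and $z=\gamma(y-q)$. Set
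\[
 \Psi(y):=\lambda^{-1}e^{i\xi(y-x_*)}W_\infty(t,x_*),\qquad I:=[x-t^\delta,x+t^\delta].
\]
For $y\in I$ we have $|y-x_*|\le2t^\delta$. So \eqref{eq:plane} gives
\[
 (w,w_t,w_x)=\Im\bigl((1,i\lambda,i\xi)\Psi\bigr)+O\bigl(\eps t^{-\frac12-2\delta}\bigr)\qquad\text{on }I.
\]
Define
\[
 k:=\gamma(\xi+\ell\lambda),\qquad\omega:=\gamma(\lambda+\ell\xi)=\sqrt{1+k^2},\qquad n(y):=\frac{k+i\tanh z}{\omega},
\]
so that $|n|\le1$. From $\gamma k-\xi=\gamma\ell\omega$ and $\gamma+\xi k=\lambda\omega$ we obtain the first of the following identities. The second is immediate.
\begin{align}
 n'+(i\xi+\gamma\tanh z)n&=i\lambda+\gamma\ell\tanh z,\label{eq:n1}\\
 i(\lambda+\ell\xi)n&=i\xi+i\ell\lambda-\gamma^{-1}\tanh z.\label{eq:n2}
\end{align}
By \eqref{eq:psi1} and \eqref{eq:n1}, the difference $p:=\psi_1-\Im(n\Psi)$ satisfies
\begin{equation}\label{eq:p}
 p'+\gamma\tanh(z)p=O\bigl(\eps t^{-\frac12-2\delta}\bigr)\qquad\text{on }I.
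\end{equation}

We apply \eqref{eq:ode} with $y_0$ the point of $I$ closest to $q$. If $y_0\ne q$, then $e^{-|x-y_0|}=e^{-t^\delta}\le t^{-2\delta}$ and $|p(y_0)|\lesssim\eps t^{-1/2}$. If $y_0=q$, then $\psi_1(y_0)=0$, and either $\Psi=0$ or
\[
 |n(q)|=\frac{|\ell-v|}{1-\ell v}\lesssim\frac{|x-q|}t\le t^{-1+\delta}.
\]
In both cases $p(x)=O(\eps t^{-1/2-2\delta})$. By \eqref{eq:p}, the same bound holds for $p'(x)$. Inserting this into \eqref{eq:psi2} and using \eqref{eq:n2}, we arrive at
\[
 (\psi_1,\psi_2)(x)=\Im\Bigl(\bigl(n,\;i\lambda n-\ell n'\bigr)(x)\;\lambda^{-1}e^{i\xi\theta(t)}W_\infty(t,x_*)\Bigr)+O\bigl(\eps t^{-\frac12-2\delta}\bigr).
\]
The main term is \eqref{eq:uinfty} with
\[
 g_\infty(\xi):=e^{-i\frac\pi4}\,\frac{|k|-i}{\sqrt{1+k^2}}\,A_\infty\Bigl(-\frac\xi{\jap{\xi}}\Bigr),
\]
because the factor multiplying $A_\infty$ has modulus one. This proves (4).
\end{proof}

\section{Energy Estimates}\label{sec:energy}

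It remains to prove Proposition~\ref{prop:small}. Let $\mu\in(0,1]$ be an absolute constant, fixed in the next proof, and let $\eps\ll\mu$. We make the bootstrap assumption
\begin{equation}\label{eq:boot}
 \|\partial^{\le1}w(t)\|_{L^\infty}\le\mu\jap{t}^{-\frac12},\qquad0\le t\le T.
\end{equation}
No implicit constant will depend on $T$.

\subsection{Slowly growing energies}

\begin{lemma}\label{lem:energy}
Assume \eqref{eq:boot}. Then for $0\le t\le T$,
\[
 \|\partial^{\le3}w\|_{L^2}+\|\partial^{\le2}Zw\|_{L^2}+\|\partial^{\le2}w\|_{L^\infty}+\|\partial^{\le1}Zw\|_{L^\infty}\lesssim\eps\jap{t}^\delta.
\]
\end{lemma}

\begin{proof}
Let $E(t)$ be the sum of the norms $\|(f,f_t,f_x)(t)\|_{L^2}$, where $f$ runs through $\partial^{\le2}w$ and $\partial^{\le1}Zw$. The hypothesis on the data and \eqref{eq:sG} give $E(0)\lesssim\eps$. Differentiating
\[
 (\Box+1)w=w-\sin w,\qquad(\Box+1)Zw=(1-\cos w)Zw,
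\]
we find for each such $f$ that
\[
 \|(\Box+1)f\|_{L^2}\lesssim\|\partial^{\le1}w\|_{L^\infty}^2E\le\mu^2\jap{t}^{-1}E.
\]
The energy inequality and Gronwall's inequality yield $E(t)\lesssim\eps\jap{t}^{C\mu^2}$ with an absolute constant $C$. We fix $\mu$ so that $C\mu^2\le\delta$. The $L^\infty$ bounds follow by Sobolev embedding.
\end{proof}

By the commutation relations, the same bounds hold with $Z$ applied after the derivatives.

\subsection{Decay near and outside the light cone}

\begin{lemma}\label{lem:outer}
Assume \eqref{eq:boot}, and let $1\le t\le T$. Then
\begin{alignat}{2}
 |\partial^{\le1}w(t,x)|&\lesssim\eps t^{-\frac12-2\delta}&\qquad&\text{if }|x|\ge t-3t^{1-12\delta},\label{eq:outer1}\\
 \lambda|w(t,x)|&\lesssim\eps t^{-\frac12-2\delta}&&\text{if }|x|=t-t^{1-12\delta}.\label{eq:outer2}
\end{alignat}
\end{lemma}

\begin{proof}
Put $M:=\eps t^\delta$, $\sigma:=t^{-12\delta}$, and $b:=(1-3\sigma)t$. For bounded $t$ the claims follow from Lemma~\ref{lem:energy}, so we assume $b\ge t/2$. By symmetry we consider only $x\ge b$.

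Let $f\in\{w,w_t,w_x\}$ and $F:=(\Box+1)f$. The identity $xZf_t-tZf_x=x^2f_{tt}-t^2f_{xx}$ can be written as
\begin{equation}\label{eq:elliptic}
 f+cf_{xx}=r,\qquad c:=\frac{t^2}{x^2}-1,\qquad r:=F-\frac{xZf_t-tZf_x}{x^2}.
\end{equation}
By \eqref{eq:boot} and Lemma~\ref{lem:energy},
\[
 \|f\|_{H^2}\lesssim M,\qquad\|r\|_{L^2(b,\infty)}\lesssim t^{-1}M.
\]
Moreover, $|c'|\lesssim t^{-1}$ on $[b,\infty)$, $0\le c\lesssim\sigma$ on $[b,t]$, and $-1\le c\le0$ on $[t,\infty)$.

Multiply \eqref{eq:elliptic} by $f$ and integrate over $(t,\infty)$. Since $c(t)=0$,
\[
 \int_t^\infty\bigl(f^2+|c|f_x^2\bigr)\ud x=\int_t^\infty(r+c'f_x)f\ud x,
\]
and hence $\|f\|_{L^2(t,\infty)}\lesssim t^{-1}M$. On $(b,t)$, equation \eqref{eq:elliptic} directly gives $\|f\|_{L^2(b,t)}\lesssim\sigma M$. By \eqref{eq:GN} we conclude that
\[
 \|f_x\|_{L^2(b,\infty)}\lesssim\sigma^{\frac12}M,\qquad\|f\|_{L^\infty(t,\infty)}^2\lesssim t^{-1}\sigma^{\frac12}M^2.
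\]
Next, multiplying \eqref{eq:elliptic} by $2f_x$ gives $\partial_x(f^2+cf_x^2)=2rf_x+c'f_x^2$. Integrating from $x\in[b,t]$ to $\infty$, we get
\begin{equation}\label{eq:KS}
 f^2+cf_x^2\lesssim t^{-1}\sigma^{\frac12}M^2\qquad\text{on }[b,t].
\end{equation}
Since $t^{-1}\sigma^{1/2}M^2=\eps^2t^{-1-4\delta}$, this proves \eqref{eq:outer1}.

For \eqref{eq:outer2}, let $x=(1-\sigma)t$. There $\lambda\le t^{6\delta}$ and $\lambda c^{1/2}=t/x\le2$. For $f=w$, Lemma~\ref{lem:energy} also gives the pointwise bound $|r|\lesssim t^{-1}M$. So \eqref{eq:elliptic} yields
\[
 \lambda|w|\lesssim c^{\frac12}|w_{xx}|+\eps t^{-1+7\delta}.
\]
It remains to apply \eqref{eq:KS} with $f=w_x$.
\end{proof}

\section{Pointwise Estimates for the Amplitude}\label{sec:pointwise}

\subsection{The amplitude equations}

Inside the cone define
\[
 W:=w_t+i\lambda w,\qquad A(t,v):=t^{\frac12}e^{-i\rho}\,W(t,vt),\qquad\text{where }\rho=t/\lambda.
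\]
The solution is recovered from
\begin{equation}\label{eq:recover}
 w=\lambda^{-1}\Im W,\qquad w_t=\Re W,\qquad w_x=-vw_t+t^{-1}Zw.
\end{equation}
The definition of $Z$ and \eqref{eq:sG} give
\[
 w_{tx}=\lambda^2\bigl(v\sin w+t^{-1}(Zw_t-vZw_x)\bigr),\qquad
 w_{tt}+vw_{tx}=-\sin w+t^{-1}(\partial_xZw-w_t).
\]
We also have $\partial_x\lambda=t^{-1}v\lambda^3$, $(\partial_t+v\partial_x)\lambda=0$, and $w_t+vw_x=\lambda^{-2}w_t+t^{-1}vZw$. Combining these, we obtain
\begin{align}
 (\partial_x-i\xi)W&=v\lambda^2(\sin w-w)+t^{-1}\bigl(\lambda^2(Zw_t-vZw_x)+i\lambda Zw+iv\lambda^3w\bigr),\label{eq:Wx}\\
 (\partial_t+v\partial_x-i\lambda^{-1})W&=w-\sin w-t^{-1}w_t+t^{-1}(\partial_x-i\xi)Zw.\label{eq:Wt}
\end{align}
Under \eqref{eq:boot}, Lemma~\ref{lem:energy} and \eqref{eq:Wx} show that for $1\le t\le T$,
\begin{equation}\label{eq:Wxbound}
 \bigl\|\lambda^{-3}(\partial_x-i\xi)W\bigr\|_{(L^2\cap L^\infty)(|x|<t)}\lesssim\eps t^{-1+\delta}.
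\end{equation}

In the coordinates $(t,v)$ we have $\partial_v=t\partial_x$, so that $\partial_vA=t^{3/2}e^{-i\rho}(\partial_x-i\xi)W$. Since $w_t=\frac12(W+\overline W)$, equation \eqref{eq:Wt} becomes
\begin{equation}\label{eq:At}
 \partial_tA=t^{\frac12}e^{-i\rho}(w-\sin w)-\frac1{2t}e^{-2i\rho}\bar A+t^{-\frac32}\partial_v\bigl(e^{-i\rho}Zw\bigr).
\end{equation}
Now insert $w-\sin w=\frac16w^3+O(|w|^5)$ and $w=t^{-1/2}\lambda^{-1}\Im(e^{i\rho}A)$, and use
\[
 (\Im\zeta)^3=\tfrac i8\bigl(\zeta^3-3|\zeta|^2\zeta+3|\zeta|^2\bar\zeta-\bar\zeta^3\bigr).
\]
The result is
\begin{equation}\label{eq:At2}
 \partial_tA=-\frac{i|A|^2A}{16\lambda^3t}+\frac1t\sum_{j\in\{2,-2,-4\}}e^{ijt/\lambda}P_j+t^{-\frac32}\partial_v\bigl(e^{-i\rho}Zw\bigr)+O\bigl(t^{\frac12}|w|^5\bigr),
\end{equation}
where
\[
 P_2=\frac{iA^3}{48\lambda^3},\qquad P_{-2}=\frac{i|A|^2\bar A}{16\lambda^3}-\frac{\bar A}2,\qquad P_{-4}=-\frac{i\bar A^3}{48\lambda^3}.
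\]

\subsection{Averaging over rays}

The ray $x=vt$ enters the region $|x|\le t-t^{1-12\delta}$ at the time
\[
 t_0(v):=(1-|v|)^{-\frac1{12\delta}}\ge1.
\]
For $t\ge t_0(v)$ we introduce the phase and the renormalized amplitude
\[
 \Theta(t,v):=\frac1{16\lambda^3}\int_{t_0(v)}^t|A(\tau,v)|^2\,\frac{\mathrm d\tau}\tau,\qquad B(t,v):=e^{i\Theta(t,v)}A(t,v).
\]

\begin{lemma}\label{lem:ray}
Assume \eqref{eq:boot}. If $|v_0|<1$ and $t_0(v_0)\le s\le s'\le T$, then
\[
 |B(s',v_0)-B(s,v_0)|\lesssim\eps s^{-\frac1{10}}.
\]
\end{lemma}

\begin{proof}
By dyadic summation we may assume $s'\le2s$. Throughout, $t\in[s,s']$. Set
\[
 N:=\eps s^{19\delta},\qquad h:=\tfrac12s^{-\frac13},\qquad J:=\bigl\{v:|v|\le1-\tfrac12s^{-12\delta}\bigr\}.
\]
The interval $J$ has length at least one and contains $[v_0,v_0+h]$, and $\lambda\lesssim s^{6\delta}$ on $J$.

{\bf Step 1.} (Rough bounds)
Since $\mathrm dx=t\ud v$, Lemma~\ref{lem:energy} and \eqref{eq:Wxbound} give $\|A(t,\cdot)\|_{H^1(J)}\lesssim N$. Hence, for $v\in[v_0,v_0+h]$,
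\begin{equation}\label{eq:rough}
 |A|\lesssim N,\qquad|A(t,v)-A(t,v_0)|\lesssim Nh^{\frac12},\qquad|\partial_tA|\lesssim Ns^{-\frac12}.
\end{equation}
The last bound follows from \eqref{eq:At}, \eqref{eq:boot}, and Lemma~\ref{lem:energy}, because the final term of \eqref{eq:At} has modulus $t^{-1/2}|(\partial_x-i\xi)Zw|$.

{\bf Step 2.} (Averaging)
We freeze the phase on the ray $v_0$, writing $\Theta_0(t):=\Theta(t,v_0)$ and $\lambda_0:=\lambda(v_0)$, and define
\[
 \widetilde B(t):=\frac1h\int_{v_0}^{v_0+h}e^{i\Theta_0(t)}A(t,v)\ud v.
\]
By \eqref{eq:rough}, $|\widetilde B(t)-B(t,v_0)|\lesssim Nh^{1/2}\lesssim\eps s^{19\delta-1/6}$. We estimate $\widetilde B(s')-\widetilde B(s)$ by treating the four terms of \eqref{eq:At2} in turn.

The resonant term combines with the derivative of $e^{i\Theta_0}$ to give
\[
 \frac i{16t}\Bigl(\frac{|A(t,v_0)|^2}{\lambda_0^3}-\frac{|A(t,v)|^2}{\lambda^3}\Bigr)e^{i\Theta_0}A(t,v).
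\]
By \eqref{eq:rough} and $|\partial_v\lambda^{-3}|\le3$, this is $O(s^{-1}N^3h^{1/2})$. It contributes $O(\eps s^{57\delta-1/6})$.

For the oscillatory terms, \eqref{eq:rough} and $|\Theta_0'|\lesssim N^2s^{-1}\lesssim s^{-1/2}$ give
\[
 \bigl|t^{-1}e^{i\Theta_0}P_j\bigr|\lesssim\eps s^{57\delta-1},\qquad
 \bigl|\partial_t\bigl(t^{-1}e^{i\Theta_0}P_j\bigr)\bigr|\lesssim\eps s^{57\delta-\frac32}.
\]
For each fixed $v$ we integrate by parts in $t$ against $e^{ijt/\lambda}$, at the cost of a factor $\lambda\lesssim s^{6\delta}$. These terms contribute $O(\eps s^{63\delta-1/2})$.

The third term is an exact $v$-derivative, and $\Theta_0$ does not depend on $v$. Its average is therefore $O(s^{-3/2}h^{-1}\|Zw\|_{L^\infty})$, and it contributes $O(\eps s^{\delta-1/6})$.

Finally, $t^{1/2}|w|^5\lesssim\eps s^{\delta-3/2}$ by \eqref{eq:boot} and Lemma~\ref{lem:energy}. This contributes $O(\eps s^{\delta-1/2})$.

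Since $\delta=10^{-3}$, each of these bounds is $O(\eps s^{-1/10})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}

\begin{proof}
{\bf Step 1.} (Closing the bootstrap)
Assume \eqref{eq:boot}. Lemma~\ref{lem:outer} gives $|A(t_0(v),v)|\lesssim\eps t_0(v)^{-2\delta}$ whenever $t_0(v)\le T$. By Lemma~\ref{lem:ray},
\begin{equation}\label{eq:Abound}
 |A(t,v)|\lesssim\eps\,t_0(v)^{-2\delta},\qquad t_0(v)\le t\le T.
\end{equation}
Together with \eqref{eq:recover} and Lemma~\ref{lem:energy}, this shows that $|\partial^{\le1}w|\lesssim\eps t^{-1/2}$ for $t\ge1$ and $|x|\le t-t^{1-12\delta}$. The other values of $x$ are covered by \eqref{eq:outer1}, and the times $t\le1$ by Lemma~\ref{lem:energy}.

For small $\eps$ this improves \eqref{eq:boot}. By continuity, \eqref{eq:boot} holds for every $T$, and \eqref{eq:wdecay} follows.

\smallskip
{\bf Step 2.} (The limit along rays)
By Lemma~\ref{lem:ray}, $B(t,v)=B_\infty(v)+O(\eps t^{-1/10})$ for $t\ge t_0(v)$. Put $\Gamma:=\frac1{16}\lambda^{-3}|B_\infty|^2$. Since $|A|=|B|\lesssim\eps$,
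\[
 \partial_t\Theta=\Gamma t^{-1}+O\bigl(\eps^2t^{-\frac{11}{10}}\bigr),\qquad\text{so}\qquad
 \Theta=\Gamma\log t+\Theta_\infty(v)+O\bigl(\eps^2t^{-\frac1{10}}\bigr)
\]
for some real $\Theta_\infty(v)$. Define $A_\infty:=e^{-i\Theta_\infty}B_\infty$. It is measurable, being built from pointwise limits of continuous functions. From \eqref{eq:Abound} and $A=e^{-i\Theta}B$ we obtain
\begin{equation}\label{eq:limit}
 |A_\infty(v)|\lesssim\eps\,t_0(v)^{-2\delta},\qquad
 |W-W_\infty|\lesssim\eps t^{-\frac35}\quad\text{if }|x|\le t-t^{1-12\delta}.
\end{equation}

\smallskip
{\bf Step 3.} (Plane wave approximation)
Let $t\ge1$ and $|d|\le2t^\delta$. For bounded $t$, both sides of \eqref{eq:plane} are $O(\eps)$, so we may assume that $t$ is large.

Suppose first that $|x|>t-t^{1-12\delta}$. Then either $|x|\ge t$ or $t<t_0(v)$, so $|W_\infty(t,x)|\lesssim\eps t^{-1/2-2\delta}$ by \eqref{eq:limit}. Also $|x+d|\ge t-3t^{1-12\delta}$. Thus \eqref{eq:plane} follows from \eqref{eq:outer1}.

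Now suppose that $|x|\le t-t^{1-12\delta}$. On the segment between $x$ and $x+d$ we have $\lambda\lesssim t^{6\delta}$ and $|W|\lesssim\eps$. The functions $v$, $\lambda^{-1}$, and $\xi$ have $x$-derivatives of size $O(t^{-1}\lambda^3)$, so they vary by $O(t^{19\delta-1})$ on this segment. With $\xi$ frozen at $(t,x)$, the bound \eqref{eq:Wxbound} therefore gives
\[
 \bigl|\partial_y\bigl(e^{-i\xi y}W(t,y)\bigr)\bigr|\lesssim\eps t^{19\delta-1}
\]
on the segment. Integrating and using \eqref{eq:limit}, we get
\[
 W(t,x+d)=e^{i\xi d}W_\infty(t,x)+O\bigl(\eps t^{-\frac35}\bigr).
\]
Finally, we apply \eqref{eq:recover} at $x+d$. We replace $v$ and $\lambda^{-1}$ by their values at $x$, and we use $t^{-1}|Zw|\lesssim\eps t^{\delta-1}$. Since $-v=\xi/\lambda$, this gives \eqref{eq:plane}.
\end{proof}

\end{document}
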